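\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Mdiv}{\mathcal{M}_{\mathrm{div}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Rectifiability of entropy defect measures by level curves]{Rectifiability of entropy defect measures in micromagnetics: a proof by level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marconi's theorem that the entropy defect measure in the Rivi\`ere--Serfaty model is concentrated on the jump set. No Lagrangian representation is needed. The entropy production at level $a$ counts the sign changes of $\phi-a$ along the level curves of a stream function, and Sard's lemma in one variable shows that on almost every curve they occur only at jumps.
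\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded simply connected domain. We identify $\R^2$ with $\mathbb C$, and a dot stands for the Euclidean scalar product. This note concerns the following solutions of the eikonal equation.

\begin{definition}\label{D_M}
A vector field $u$ belongs to $\Mdiv(\Omega)$ if $\dv u=0$ in $\mathcal D'(\Omega)$ and $u=e^{i\phi}$ for a lifting $\phi\in L^\infty(\Omega)$ such that the distribution
\[
\langle U_\phi,\psi\rangle:=\int_{\Omega\times\R}e^{i(\phi(x)\wedge a)}\cdot\nabla_x\psi(x,a)\,dx\,da
\]
is a finite Radon measure on $\Omega\times\R$. For $a\in\R$ and for Borel sets $A\subset\Omega$ we write
\[
\mu_a:=\dv e^{i(\phi\wedge a)}\in\mathcal D'(\Omega),\qquad \nu(A):=|U_\phi|(A\times\R).
\]
\end{definition}

Rivi\`ere and Serfaty \cite{RS1,RS2} obtained these fields as limits of micromagnetic configurations with bounded energy, and showed that $\nu(\Omega)$ is a lower bound for the limiting energy. Since the energy should be carried by one-dimensional walls, one expects the same of $\nu$. For $\phi\in\mathrm{BV}$ this follows from the chain rule. For general $\phi$, Ambrosio, Kirchheim, Lecumberry and Rivi\`ere described the one-dimensional part of $\nu$.

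\begin{theorem}[\cite{AKLR}]\label{T_AKLR}
Let $u$ and $\phi$ be as in Definition \ref{D_M}, and set
\[
\Sigma:=\Big\{x\in\Omega:\ \limsup_{r\to0}\frac{\nu(B_r(x))}{r}>0\Big\}.
\]
\begin{enumerate}
\item The jump set $J$ of $\phi$ is countably $\Ha^1$-rectifiable and differs from $\Sigma$ by an $\Ha^1$-null set. Let $\phi^-<\phi^+$ be the traces on $J$, and let $\n_J$ be the normal pointing towards $\phi^+$. Whenever $\mu_a$ is a Radon measure,
\begin{equation}\label{E_onJ}
\mu_a\llcorner J=\theta_a\,\Ha^1\llcorner J,\qquad\text{where}\quad
\theta_a:=\mathbf 1_{\phi^-<a<\phi^+}\big(e^{ia}-e^{i\phi^-}\big)\cdot\n_J .
\end{equation}
\item If $x\in\Omega\setminus\Sigma$ and $\phi_r(x)$ is the mean of $\phi$ on $B_r(x)$, then $\int_{B_r(x)}|\phi-\phi_r(x)|=o(r^2)$ as $r\to0$.
\end{enumerate}
\end{theorem}

Whether $\nu$ can give mass to $\Omega\setminus\Sigma$ was left open in \cite{AKLR}. Marconi \cite{M} proved that it cannot, and our purpose is to give a simpler proof of his result.

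\begin{theorem}\label{T_main}
Let $u$ and $\phi$ be as in Definition \ref{D_M}. Then $\nu$ is concentrated on the countably $\Ha^1$-rectifiable set $\Sigma$, and for every $a\in\R$
\begin{equation}\label{E_main}
\dv e^{i(\phi\wedge a)}=\mathbf 1_{\phi^-<a<\phi^+}\big(e^{ia}-e^{i\phi^-}\big)\cdot\n_J\,\Ha^1\llcorner J .
\end{equation}
Precisely, \eqref{E_main} is an equality of measures for every $a$ such that $\mu_a$ is a Radon measure, which includes almost every $a$. For every $a$ without exception, it holds in the form
\begin{equation}\label{E_all}
\langle\mu_a,\psi\rangle=\lim_{\delta\to0}\int_J\psi\,\Big(\frac1{2\delta}\int_{a-\delta}^{a+\delta}\theta_b\,db\Big)\,d\Ha^1
\qquad\forall\psi\in C_c^\infty(\Omega).
\end{equation}
\end{theorem}

In \cite{M}, formulas \eqref{E_onJ} and \eqref{E_main} are written for every $a$, with $\mu_a$ tacitly treated as a measure. We have spelled out their meaning because, for exceptional $a$, both sides of \eqref{E_main} can fail to be locally finite measures (Remark \ref{R_example}).

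The proof in \cite{M} extends the one for Burgers' equation in \cite{MB}. It constructs Lagrangian representations of the hypograph and the epigraph of $\phi$ by optimal transport, couples them, and produces shock curves from a no-crossing property of characteristics. A separate density estimate handles large oscillations of $\phi$. For scalar conservation laws, Ancona, Marconi and Talamini \cite{AMT} obtain the representation from Smirnov's decomposition of currents and then argue along the lines of \cite{MB,M}. The result of Lamy and Marconi \cite{LM} on the eikonal equation with supercritical Besov regularity is also Lagrangian. The proof below uses none of these constructions. Besides textbook measure theory it needs only Theorem \ref{T_AKLR}, on which \cite{M} relies as well.

\subsection{Main tool and strategy of the proof}
We treat one value of $a$ at a time, say $a=0$. Write $u-1=i\nabla g$ with $g$ Lipschitz. Then
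\[
\mu_0=\dv\big(\mathbf 1_{\phi<0}\,i\nabla g\big)
\]
is the derivative of $\mathbf 1_{\phi<0}$ along the level curves of $g$. A function of one variable with bounded variation and values in $\{0,1\}$ has finitely many jumps. Hence $|\mu_0|$ counts the points of each level curve at which $\phi$ changes sign (Section \ref{S_level}).

The level curves are graphs with slope $-\cot(\phi/2)$. If $|\phi|<\pi$, a change of sign is therefore a local extremum of the graph. A blow-up argument shows that outside $\Sigma$ this remains true for any bounded $\phi$, and that $\nabla g=0$ at such a point (Section \ref{S_rect}). Sard's theorem fails for general Lipschitz functions in the plane, but it holds for critical points of this special kind. So on almost every level curve all the sign changes lie in $\Sigma$.

The reduction of a planar divergence equation to the level curves of a stream function is due to Alberti, Bianchini and Crippa \cite{ABC}, who also showed the relevance of Sard-type properties. For equations with a measure on the right-hand side it is due to Bianchini and Gusev \cite[Section 6]{BG}. Our case is elementary, because $g$ is monotone in $x_2$, and we prove it directly. Stream functions have been used for this model and for Burgers' equation, in connection with viscosity solutions, in \cite{ALR,LO}. What is new here is the analysis of the sign changes and its use to prove concentration.

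\section{Preliminaries}

The three lemmas of this section are of a standard nature and do not involve the eikonal equation.

\subsection{Slicing of measures}

\begin{lemma}\label{L_slice}
Let $\sigma$ be a finite signed measure on $\Omega\times\R$, and let $T_s\in\mathcal D'(\Omega)$ be given for a.e.\ $s\in\R$. Suppose that for all $\psi\in C^\infty_c(\Omega)$ and $\zeta\in C_c^\infty(\R)$ the function $s\mapsto\langle T_s,\psi\rangle$ is locally integrable and
\[
\int\psi(x)\zeta(s)\,d\sigma(x,s)=\int\zeta(s)\langle T_s,\psi\rangle\,ds .
\]
Then $T_s$ is a finite measure for a.e.\ $s$, and $|\sigma|(A\times\R)=\int|T_s|(A)\,ds$ for all Borel sets $A\subset\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the projection of $|\sigma|$ on $\R$, and let $\lambda=w\Le^1+\lambda^\perp$ be its Lebesgue decomposition. The disintegration theorem \cite[Section 2.5]{AFP} gives signed measures $\sigma_s$ on $\Omega$ with $|\sigma_s|(\Omega)=1$, $\sigma=\sigma_s\otimes\lambda$ and $|\sigma|=|\sigma_s|\otimes\lambda$. The hypothesis says that $\langle\sigma_s,\psi\rangle\lambda=\langle T_s,\psi\rangle\Le^1$. Let $\psi$ range over a countable dense set of test functions. Comparing singular parts we get $\sigma_s=0$ for $\lambda^\perp$-a.e.\ $s$, so $\lambda^\perp=0$. Comparing densities we get $T_s=w(s)\sigma_s$ for a.e.\ $s$.
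\end{proof}

Taking $\sigma=-U_\phi$, we recover the fact, known from \cite{AKLR}, that $\mu_a$ is a finite measure for a.e.\ $a$ and
\begin{equation}\label{E_nu}
\nu(A)=\int_\R|\mu_a|(A)\,da\qquad\text{for all Borel sets }A\subset\Omega.
\end{equation}

\subsection{Flux through a graph}
By an \emph{arc} we mean the graph of a continuous function $x_2=f(x_1)$ over a compact interval, possibly reduced to a point, when this graph has finite length. We orient arcs from left to right. The unit tangent is $\tau$, and $\n=i\tau$ is the upward normal. The next estimate is of the kind used for normal traces of divergence-measure fields \cite{CF}.

\begin{lemma}\label{L_flux}
Let $W\in L^\infty(B_{2r};\R^2)$ be such that $\dv W$ is a finite measure. Let $\gamma\subset\overline{B_r}$ be an arc, $\Ha^1$-almost every point of which is a Lebesgue point of $W$. Then for every $\delta\in(0,1)$
\[
\Big|\int_\gamma W\cdot\n\,d\Ha^1\Big|\le|\dv W|(B_{2r})+\frac1{\delta r}\int_{B_{2r}}|W|\,dx+2\delta r\|W\|_{L^\infty}.
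\]
\end{lemma}

\begin{proof}
The mollifications of $W$ converge to $W$ boundedly and $\Ha^1$-a.e.\ on $\gamma$, so we may assume that $W$ is smooth. Prolong $\gamma$ by two horizontal half-lines to a graph over $\R$. Apply Green's theorem, in the region below this graph, to $\psi W$ with $\psi:=(1-\dist(\cdot,\gamma)/(\delta r))^+$. The integral of $\psi\dv W+W\cdot\nabla\psi$ is bounded by the first two terms on the right. On $\gamma$ we have $\psi=1$, and on each half-line $\psi$ vanishes outside a segment of length $\delta r$.
\end{proof}

\subsection{A Sard-type lemma}

\begin{lemma}\label{L_Sard}
Let $g:\Omega\to\R$ be Lipschitz. Let $Z$ be the set of points $p\in\Omega$ such that $g$ is differentiable at $p$, $\nabla g(p)=0$, and $g(\cdot,p_2)$ has a local extremum at $p_1$. Then $\Le^1(g(Z))=0$.
\end{lemma}

\begin{proof}
It suffices to treat local minima. For such a point $p\in Z$ there is a closed rectangle $I\times I'\subset\Omega$ with rational vertices, containing $p$ in its interior, such that the Lipschitz function
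\[
G(t):=\min_{s\in I}g(s,t),\qquad t\in I',
\]
satisfies $G(p_2)=g(p)$. Since $G\le g(p_1,\cdot)$ with equality at $p_2$, either $G$ is not differentiable at $p_2$ or $G'(p_2)=\partial_2g(p)=0$. The set $E$ of points at which $G'$ vanishes or does not exist satisfies $\Le^1(G(E))\le\int_E|G'|=0$. As there are countably many rectangles, the lemma follows.
\end{proof}

\section{Level curve representation for vector fields in $\Mdiv$}\label{S_level}

Until Section \ref{Ss_end} we assume that $\Omega$ is a disc and we study the level $a=0$.

\subsection{Notation and main definition}
Choose a Borel representative of $\phi$ that takes the Lebesgue value at every Lebesgue point. Since $\dv(u-1)=0$, there is a Lipschitz function $g:\Omega\to\R$ with $i\nabla g=u-1$, that is,
\begin{equation}\label{E_g}
\nabla g=(\sin\phi,\,1-\cos\phi)=2\sin(\phi/2)\,e^{i\phi/2}.
\end{equation}
In particular $g$ is nondecreasing in $x_2$. At every Lebesgue point $p$ of $\phi$, the function $g$ is differentiable and \eqref{E_g} holds. Indeed, the rescalings $(g(p+r\,\cdot)-g(p))/r$ are equi-Lipschitz, and their gradients converge in $L^1_{\rm loc}$ to the constant given by \eqref{E_g}.

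Let $D$ be the set of Lebesgue points of $\phi$ at which $\phi\notin2\pi\Z$. Then $\partial_2g>0$ on $D$, and $\nabla g=0$ a.e.\ outside $D$. Set $\Gamma_c:=\{g=c\}$, and call $c$ \emph{regular} if
\[
\Ha^1(\Gamma_c)<\infty\qquad\text{and}\qquad\Ha^1(\Gamma_c\setminus D)=0 .
\]
Almost every $c$ is regular, by the coarea formula $\int_\Omega h|\nabla g|\,dx=\int_\R\int_{\Gamma_c}h\,d\Ha^1dc$, valid for bounded Borel functions $h$ \cite[Section 2.12]{AFP}.

\begin{lemma}\label{L_graph}
Let $c$ be regular. Every $p\in\Gamma_c$ is the centre of a closed rectangle $R=I\times I'\subset\Omega$ such that $\Gamma_c\cap R$ is an arc, the graph of a function $f:I\to\operatorname{int}I'$. Moreover $\n=\nabla g/|\nabla g|$ at $\Ha^1$-a.e.\ point of this arc.
\end{lemma}

\begin{proof}
The set $\Gamma_c$ contains no vertical segment, since $\partial_2g>0$ at $\Ha^1$-almost all of its points. By monotonicity it meets each vertical line at most once, and $g(p_1,p_2-h)<c<g(p_1,p_2+h)$ for a small $h>0$. These inequalities persist when $p_1$ is replaced by any point of a small closed interval $I$ centred at $p_1$. With $I'=[p_2-h,p_2+h]$, the set $\Gamma_c\cap R$ is thus the graph of a function $f:I\to\operatorname{int}I'$. This function is continuous because its graph is compact. Differentiating $g=c$ with respect to arclength gives $\tau\cdot\nabla g=0$ a.e. The sign of $\n$ is fixed by $\n_2=\tau_1\ge0$ and $\partial_2g>0$.
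\end{proof}

\begin{definition}
Let $c$ be regular. A point $p\in\Gamma_c$ is a \emph{switching point} if, near $p$, we have $\phi>0$ $\Ha^1$-a.e.\ on one of the two branches $\Gamma_c\cap\{x_1\ge p_1\}$ and $\Gamma_c\cap\{x_1\le p_1\}$, and $\phi<0$ $\Ha^1$-a.e.\ on the other. We denote the set of these points by $S_c$.
\end{definition}

\subsection{Representation of the defect measure}

\begin{proposition}\label{P_count}
If $\mu_0$ is a finite measure, then for all Borel sets $A\subset\Omega$
\[
|\mu_0|(A)=\int_\R\#(A\cap S_c)\,dc .
\]
\end{proposition}

\begin{proof}
Let $\chi:=\mathbf 1_{\phi<0}$, so that $e^{i(\phi\wedge0)}-1=\chi\,i\nabla g$. Since $\mu_0$ is a measure, mollification shows that the equation $\mu_0=\dv(\chi\,i\nabla g)$ can be tested with compactly supported Lipschitz functions. We test it with $\psi\,\zeta(g)$, where $\psi\in C^\infty_c(\Omega)$ and $\zeta\in C_c^\infty(\R)$. We have $i\nabla g\cdot\nabla g=0$, and $i\nabla g=-|\nabla g|\tau$ on regular level sets. The coarea formula therefore gives
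\[
\int\psi\,\zeta(g)\,d\mu_0=-\int\zeta(g)\,\chi\,i\nabla g\cdot\nabla\psi\,dx=\int\zeta(c)\langle T_c,\psi\rangle\,dc,
\qquad
\langle T_c,\psi\rangle:=\int_{\Gamma_c}\chi\,\tau\cdot\nabla\psi\,d\Ha^1 .
\]
Apply Lemma \ref{L_slice} to the image of $\mu_0$ under the injective map $x\mapsto(x,g(x))$. It shows that $T_c$ is a finite measure for a.e.\ $c$, and that $|\mu_0|(A)=\int|T_c|(A)\,dc$.

Fix a regular $c$ for which $T_c$ is a finite measure, and let $R$ and $f$ be as in Lemma \ref{L_graph}. Given $\eta\in C^\infty_c(\operatorname{int}I)$, choose $\psi$ supported in $R$, equal to $\eta(x_1)$ near the graph of $f$, and bounded by $\|\eta\|_{L^\infty}$. Then
\[
\Big|\int_I\chi(t,f(t))\,\eta'(t)\,dt\Big|=|\langle T_c,\psi\rangle|\le|T_c|(\Omega)\,\|\eta\|_{L^\infty}.
\]
So $t\mapsto\chi(t,f(t))\in\{0,1\}$ is a BV function, and it agrees a.e.\ with a step function having finitely many jumps. On the graph $dx_1=\tau_1\,d\Ha^1$ with $\tau_1>0$ a.e., so the agreement also holds $\Ha^1$-a.e. Since $\phi\ne0$ on $D$, the jumps are exactly the switching points in the interior of $R$. Integrating $\tau\cdot\nabla\psi$ between consecutive jumps, we find $T_c=\sum_{p\in S_c}\pm\delta_p$ in the interior of $R$. As $T_c$ is supported on $\Gamma_c$, it follows that $|T_c|$ is the counting measure of $S_c$.
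\end{proof}

\section{Rectifiability of the measure $\nu$}\label{S_rect}

\subsection{Switching points outside $\Sigma$}
Let $Z$ be the set that Lemma \ref{L_Sard} associates with the stream function $g$.

\begin{proposition}\label{P_switch}
For every regular $c$ we have $S_c\setminus\Sigma\subset Z$.
\end{proposition}

We fix a point of $S_c\setminus\Sigma$ and take it as the origin. We shall use the two symmetries
\[
(\phi,g)\mapsto\big(\phi(-x),\,-g(-x)\big)\qquad\text{and}\qquad(\phi,g)\mapsto\big(-\phi(-x_1,x_2),\ g(-x_1,x_2)\big).
\]
Both preserve \eqref{E_g} and Definition \ref{D_M}, and they carry $\nu$ and $\Sigma$ to their images. For the second one this follows from the identity $e^{i(\phi\vee b)}+e^{i(\phi\wedge b)}=u+e^{ib}$, which shows that the new $\mu_b$ is the mirror image of $\mu_{-b}$.

By the first symmetry we may assume that, near $0$, we have $\phi>0$ a.e.\ on the right branch $\Gamma^+$ and $\phi<0$ a.e.\ on the left branch $\Gamma^-$. The second symmetry preserves this configuration and exchanges the two branches, so it will be enough to study $\Gamma^+$. Let $m(r)$ denote the mean of $\phi$ on $B_{2r}=B_{2r}(0)$.

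\begin{lemma}\label{L_chord}
Let $r_j\to0$, and let $\gamma_j\subset\Gamma^+\cap\overline{B_{r_j}}$ be arcs with left endpoints $y_j$ and right endpoints $z_j$. Suppose that $m(r_j)\to m$ and $(z_j-y_j)/r_j\to d=(d_1,d_2)$.
\begin{enumerate}
\item If $m<0$, then $d=0$.
\item If $m=0$, then $d_1=0$ and $d_2\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\notin\Sigma$, \eqref{E_nu} gives $\int|\mu_b|(B_{2r_j})\,db=o(r_j)$. After passing to a subsequence, we have $|\mu_b|(B_{2r_j})=o(r_j)$ for a.e.\ $b$. Fix such a $b$ with $b>m$, and set
\[
W:=e^{i(\phi\wedge b)}-u=(e^{ib}-u)\mathbf 1_{\phi>b},\qquad\text{so that}\qquad\dv W=\mu_b .
\]
For large $j$ we have $|W|\le(\phi-b)^+\le|\phi-m(r_j)|$. Hence $\int_{B_{2r_j}}|W|=o(r_j^2)$ by Theorem \ref{T_AKLR}(2). Lebesgue points of $\phi$ are Lebesgue points of $W$, so Lemma \ref{L_flux} applies. Letting $j\to\infty$ and then $\delta\to0$, we obtain $\int_{\gamma_j}W\cdot\n\,d\Ha^1=o(r_j)$.

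Now $\int_{\gamma_j}\n\,d\Ha^1=i(z_j-y_j)$, and $(u-1)\cdot\n=0$ on $\gamma_j$ by Lemma \ref{L_graph}. Therefore
\begin{equation}\label{E_chord}
(e^{ib}-1)\cdot i(z_j-y_j)=\int_{\gamma_j}(e^{ib}-u)\cdot\n\,d\Ha^1=o(r_j)+\int_{\gamma_j\cap\{\phi\le b\}}(e^{ib}-u)\cdot\n\,d\Ha^1 .
\end{equation}
The left-hand side, divided by $r_j$, converges to $d_1\sin b+d_2(1-\cos b)$.

If $b<0$, the last integral in \eqref{E_chord} vanishes, because $\phi>0$ a.e.\ on $\gamma_j$. In case (1) we get $d_1\sin b+d_2(1-\cos b)=0$ for a.e.\ $b\in(m,0)$, and so $d=0$.

If $0<b<\pi$, that integral is nonpositive. Indeed, where $0<\phi\le b$ we have $\n=e^{i\phi/2}$ by \eqref{E_g}, and
\[
(e^{ib}-u)\cdot\n=\cos(b-\phi/2)-\cos(\phi/2)\le0 .
\]
In case (2) we get $d_1\cot(b/2)+d_2\le0$ for a.e.\ $b\in(0,\pi)$. Since $d_1\ge0$, letting $b\to0$ gives $d_1=0$ and $d_2\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_switch}]
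We pass to subsequences without further mention.

\emph{Step 1: $\nabla g(0)=0$.} Suppose that $m(r_j)\to m<0$ for some $r_j\to0$. Let $\gamma_j$ be the part of $\Gamma^+$ between $0$ and its first point on $\partial B_{r_j}$. Then $|d|=1$, which contradicts Lemma \ref{L_chord}(1). Thus $\liminf_{r\to0}m(r)\ge0$, and the second symmetry gives $\limsup_{r\to0}m(r)\le0$. So $m(r)\to0$, and by Theorem \ref{T_AKLR}(2) the origin is a Lebesgue point of $\phi$ with value $0$. Hence $g$ is differentiable there and $\nabla g(0)=0$.

\emph{Step 2: $g(\cdot,0)$ has a local minimum at $0$.} We claim that $\Gamma^+\subset\{x_2\le0\}$ near $0$. Otherwise there are points $q_j\in\Gamma^+\cap\{x_2>0\}$ with $q_j\to0$. On the arc from $0$ to $q_j$, let $w_j$ be a point farthest from $0$, and set $r_j:=|w_j|$. Then $r_j\to0$, and we may assume that $w_j/r_j\to w$ and $q_j/r_j\to q$, where $|w|=1$ and $q\in\{x_2\ge0\}$. Lemma \ref{L_chord}(2), applied to the arcs from $0$ to $w_j$, gives $w=(0,-1)$. Applied to the arcs from $w_j$ to $q_j$, it then gives $q\in\{x_2\le-1\}$. This contradiction proves the claim.

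By the second symmetry the claim also holds for $\Gamma^-$. So near $0$ the set $\Gamma_c$ is the graph of a function $f\le0$. Since $g$ is nondecreasing in $x_2$, we conclude that $g(t,0)\ge g(t,f(t))=c=g(0)$ for small $|t|$.
\end{proof}

\subsection{Conclusion}\label{Ss_end}

\begin{proof}[Proof of Theorem \ref{T_main}]
Let $a$ be any value for which $\mu_a$ is a Radon measure. We show that $\mu_a$ is concentrated on $\Sigma\cap J$. This is a local statement, so we may assume that $\Omega$ is a disc and that $\mu_a$ is finite. Replacing $\phi(x)$ by $\phi(e^{ia}x)-a$, we may also assume that $a=0$.

The set $g(Z)$ is $\Le^1$-null by Lemma \ref{L_Sard}. So is $g(\Sigma\setminus J)$, because $g$ is Lipschitz and $\Ha^1(\Sigma\setminus J)=0$. For every regular $c$ outside these two sets, Proposition \ref{P_switch} gives $S_c\subset\Sigma\cap J$. Proposition \ref{P_count} then yields $|\mu_0|(\Omega\setminus(\Sigma\cap J))=0$, as claimed.

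Together with \eqref{E_onJ}, this proves \eqref{E_main} whenever $\mu_a$ is a Radon measure. Since that is the case for a.e.\ $a$, \eqref{E_nu} gives
\[
\nu(\Omega\setminus\Sigma)=\int_\R|\mu_a|(\Omega\setminus\Sigma)\,da=0 .
\]

Finally, let $a$ be arbitrary. The function $b\mapsto\langle\mu_b,\psi\rangle$ is continuous, since $|e^{i(\phi\wedge b)}-e^{i(\phi\wedge b')}|\le|b-b'|$. Its value at $a$ is thus the limit of its means on $(a-\delta,a+\delta)$. It equals $\int_J\psi\,\theta_b\,d\Ha^1$ for a.e.\ $b$, and $\int_\R\int_J|\theta_b|\,d\Ha^1db=\nu(\Omega)<\infty$. So \eqref{E_all} follows from Fubini's theorem.
\end{proof}

\begin{remark}\label{R_example}
The following example, which is not used in the proof, shows that \eqref{E_main} cannot be read as an equality of Radon measures for all $a$. A straight interface between two values $\alpha,\beta$ of $\phi$ is compatible with $\dv u=0$ if its normal is $e^{i(\alpha+\beta)/2}$. It contributes $O(|\alpha-\beta|^3)$ per unit length to $\nu$.

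Let $\Omega=(-1,1)\times(1,2)$ and $\alpha_k=4^{-k}$ for $k\ge1$. Let $L_k$ be the line through the origin with normal $e^{i(\alpha_k+\alpha_{k+1})/2}$. Put $\phi=\alpha_1$ to the left of $L_1$, $\phi=\alpha_k$ between $L_{k-1}$ and $L_k$, and $\phi=0$ on $\{x_1\ge0\}$. For each $k\ge2$, change $\phi$ to $-\alpha_k$ on $\alpha_k^{-2}$ disjoint closed vertical strips of $\Omega$ lying strictly between $L_{k-1}$ and $L_k$. Since $\sum_k\alpha_k^{-2}\alpha_k^3<\infty$, the function $\phi$ is a uniform limit of solutions with finitely many interfaces and uniformly bounded $\nu(\Omega)$. Hence it satisfies Definition \ref{D_M}.

For $a=0$, each of the $2\alpha_k^{-2}$ vertical interfaces carries the density $|\theta_0|=1-\cos\alpha_k\sim\alpha_k^2/2$. Both sides of \eqref{E_main} therefore have infinite mass near every point of $\{0\}\times(1,2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC} G.~Alberti, S.~Bianchini, G.~Crippa, \emph{A uniqueness result for the continuity equation in two dimensions}, J. Eur. Math. Soc. 16 (2014), 201--234.

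\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AKLR} L.~Ambrosio, B.~Kirchheim, M.~Lecumberry, T.~Rivi\`ere, \emph{On the rectifiability of defect measures arising in a micromagnetics model}, in: Nonlinear Problems in Mathematical Physics and Related Topics II, Kluwer/Plenum, 2002, 29--60.

\bibitem{ALR} L.~Ambrosio, M.~Lecumberry, T.~Rivi\`ere, \emph{A viscosity property of minimizing micromagnetic configurations}, Comm. Pure Appl. Math. 56 (2003), 681--688.

\bibitem{AMT} F.~Ancona, E.~Marconi, L.~Talamini, \emph{On the structure of entropy dissipation and regularity for quasi-entropy solutions to 1d scalar conservation laws and to isentropic Euler system with $\gamma=3$}, arXiv:2601.03739.

\bibitem{BG} S.~Bianchini, N.~A.~Gusev, \emph{Steady nearly incompressible vector fields in 2D: chain rule and renormalization}, arXiv:1408.2932.

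\bibitem{CF} G.-Q.~Chen, H.~Frid, \emph{Divergence-measure fields and hyperbolic conservation laws}, Arch. Ration. Mech. Anal. 147 (1999), 89--118.

\bibitem{LM} X.~Lamy, E.~Marconi, \emph{Rectifiability of entropy productions for weak solutions of the 2D eikonal equation with supercritical regularity}, arXiv:2509.16692.

\bibitem{LO} X.~Lamy, F.~Otto, \emph{On the regularity of weak solutions to Burgers' equation with finite entropy production}, arXiv:1704.07633.

\bibitem{MB} E.~Marconi, \emph{The rectifiability of the entropy defect measure for Burgers equation}, arXiv:2004.09932.

\bibitem{M} E.~Marconi, \emph{Rectifiability of entropy defect measures in a micromagnetics model}, Adv. Calc. Var., doi:10.1515/acv-2021-0012.

\bibitem{RS1} T.~Rivi\`ere, S.~Serfaty, \emph{Limiting domain wall energy for a problem related to micromagnetics}, Comm. Pure Appl. Math. 54 (2001), 294--338.

\bibitem{RS2} T.~Rivi\`ere, S.~Serfaty, \emph{Compactness, kinetic formulation, and entropies for a problem related to micromagnetics}, Comm. Partial Differential Equations 28 (2003), 249--269.

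\end{thebibliography}

\end{document}
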